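\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\dto{\dashrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\PP{{\bf P}}
\def\ff{{\bf f}}
\def\gg{{\bf g}}
\def\vv{{\bf v}}
\def\ww{{\bf w}}
\def\xx{{\bf x}}
\def\zz{{\bf z}}
\def\dd{{\bf d}}
\newcommand\Fc{\mathcal F}
\newcommand\Jc{\mathcal J}
\newcommand\Oc{\mathcal O}
\newcommand\fc{\mathfrak c}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Hom{Hom}

\title{Optimal degree bounds for multigraded birationality criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study rational maps from a product of projective varieties that are birational onto their image. We determine the exact worst-case degree of each component of the inverse, in terms of the multidegree of the map and the dimensions and degrees of the factors. There is no hypothesis on the base locus, the singularities or the characteristic. It follows that the \emph{Jacobian dual criterion} needs only one explicit graded piece of the Rees ideal for each factor, and that birationality is decided by the ranks of explicit matrices over the ground field. For maps from $\PP^1\times\PP^1$ to $\PP^2$, we show that a single matrix suffices in every bidegree.
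\end{abstract}

\section{Introduction}

Let $X=X_1\times\cdots\times X_m$ be a product of projective varieties and let $\Fc:X\dto\PP^s$ be given by forms $\ff=(f_0,\ldots,f_s)$ of multidegree $(d_1,\ldots,d_m)$. The Jacobian dual criterion decides whether $\Fc$ is birational onto its image. It uses those equations of the Rees algebra of $(\ff)$ that are linear in the coordinates of one factor. The criterion was developed for $m=1$ in \cite{RS,S,DHS}, extended to $m=2$ by Botbol, Bus\'e, Chardin, Hassanzadeh, Simis and Tran \cite[Theorem 2]{BBCHST}, and then to all $m$ by Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD}. These statements do not say in which degree the required equations appear. As stressed in \cite[\S2.3]{BBCHST}, one is therefore left with a Gr\"obner basis computation, which is ill suited to families of maps.

What is missing is a bound for the degree of the inverse. For a Cremona map of $\PP^r$ of degree $d$, the optimal bound is $d^{r-1}$, by a theorem of Gabber \cite{BCW}. For arbitrary source and image, Hassanzadeh and Simis \cite[Proposition 1.2]{HS} gave a bound that is doubly exponential in the dimension (see also \cite[Proposition 3.9]{HM}), and asked for better ones. Inversion formulas for parameterized hypersurfaces, built from resultant matrices, are found in \cite{BD1,BD2}. A bound of B\'ezout type can also be extracted from the Kronecker parameterization used in elimination theory \cite{GLS,Sch}. As far as we know, the optimal bound had not been determined.

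\medskip

In this paper we find it in all cases. Let $r_j$ and $e_j$ be the dimension and the degree of $X_j$, and let $r=\dim X$. Set $\kappa_j=r_j+1$ if $e_j=1$, and $\kappa_j=r_j$ otherwise. Set also
\begin{equation}\label{eq:delta}
\Delta:=\frac{r!}{r_1!\cdots r_m!}\prod_{j=1}^m e_jd_j^{\,r_j},
\qquad
\mu_i:=\max_{1\leq j\leq m}\left\lceil\frac{\kappa_j+\delta_{ij}}{d_j}\right\rceil ,
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol, and
\begin{equation}\label{eq:beta}
\beta_i:=\begin{cases} e_1 & \text{if } m=1 \text{ and } d_1=1,\\ \Delta-r-2+\mu_i & \text{otherwise.}\end{cases}
\end{equation}
We prove that the $i$-th component of the inverse is always given by forms of degree $\beta_i$, and that $\beta_i$ is attained for every choice of the numbers $r_j,e_j,d_j$. For instance, the optimal bound for maps $\PP^r\dto\PP^s$ of degree $d$ is
$$d^{\,r}-r-2+\lceil (r+2)/d\rceil .$$

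\medskip

Section \ref{sec:inverse} contains the proof of this result (Theorem \ref{thm:main}). For a general map, the value $\beta_i$ comes from the classical theory of adjoint forms. The difficulty is to show that base points never make things worse. Specialization does not suffice, since the limit of an inversion formula may vanish identically on the image. We use specialization when the image has degree larger than $\beta_i$, and a sequence of inner projections otherwise.

In Section \ref{sec:criterion}, we deduce that the Jacobian dual criterion holds with the equations of degree $\beta_i$ alone, and we give an equivalent test by ranks of matrices over the ground field (Theorem \ref{thm:criterion}). The degree $\beta_i$ is optimal for the latter test in all cases, and for the Jacobian dual matrix whenever the factor is a projective line.

Section \ref{sec:plane} is devoted to maps $\PP^1\times\PP^1\dto\PP^2$. Rank criteria were known in bidegrees $(1,1)$ and $(1,2)$ \cite{SZ,BBCHST}, and bidegrees $(1,n)$ and $(2,2)$ were analyzed in \cite{SGW,BBCHST,BCD}. We give one rank criterion valid in every bidegree (Theorem \ref{thm:plane}). Finally, Section \ref{sec:modeling} spells out the results for the parameterizations used in geometric modeling.

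\section{The degree of the inverse map}\label{sec:inverse}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. A variety is an integral projective $k$-scheme of positive dimension, and the image of a rational map means its closed image.

\subsection{Inversion formulas and projections}

Let $X$ be a variety. Let $\ff=(f_0,\ldots,f_s)$ and $\vv=(v_0,\ldots,v_n)$ be nonzero tuples of sections of line bundles $L$ and $H$, and set $k[\zz]=k[z_0,\ldots,z_s]$. We say that $\vv$ is \emph{recovered from $\ff$ in degree $t$} if there are forms $g_0,\ldots,g_n\in k[\zz]_t$ and a nonzero rational section $u$ of $L^{\otimes t}\otimes H^{-1}$ such that
$$g_j(\ff)=u\,v_j,\qquad j=0,\ldots,n.$$
Equivalently, the $g_j(\ff)$ are not all zero and $v_jg_l(\ff)=v_lg_j(\ff)$ for all $j,l$. This property depends only on the rational maps defined by $\ff$ and $\vv$, and it persists when $t$ increases. It holds for $\ff$ as soon as it holds for some tuple of linear combinations of the $f_j$.

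We shall use two standard facts on a variety $Z\subset\PP^N$ of dimension $r$.
\begin{itemize}
\item[(P1)] If $\deg Z\geq2$, then $r+2$ general linear forms define a finite birational morphism from $Z$ onto a hypersurface of $\PP^{r+1}$ of degree $\deg Z$. The first $r+1$ of them define a finite morphism $Z\to\PP^r$.
\item[(P2)] If a linear projection maps $Z$ birationally onto $Z'$, then $\deg Z'\leq\deg Z$, with equality if and only if the center does not meet $Z$.
\end{itemize}
Fact (P2) follows by projecting from one point at a time: a birational projection from a point $p$ lowers the degree by the multiplicity of $Z$ at $p$.

\subsection{Adjoint forms}

The first lemma is the classical description of adjoint forms by duality.

\begin{lem}\label{lem:dual}
Let $Y$ be a variety of dimension $r$. Let $\pi:Y\to Z\subset\PP^{r+1}$ be a finite birational morphism onto a hypersurface of degree $D$, defined by sections $\ff$ of $M=\pi^*\Oc(1)$. For any line bundle $N$ on $Y$ and any integer $t$,
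$$\Hom_Z(\pi_*N,\Oc_Z(t))\simeq H^r\big(Y,N\otimes M^{\otimes(D-r-2-t)}\big)^*.$$
If this space is nonzero, then every nonzero tuple of sections of $N$ is recovered from $\ff$ in degree $t$.
\end{lem}

\begin{proof}
The dualizing sheaf of $Z$ is $\Oc_Z(D-r-2)$ \cite[III.7.11]{Ha}. The isomorphism follows from duality on $Z$, the projection formula and the finiteness of $\pi$. Both $\pi_*N$ and $\Oc_Z(t)$ are torsion-free of rank one, so a nonzero homomorphism between them is the multiplication by a nonzero rational section $u$. It sends a section $v$ of $N$ to a section $uv$ of $\Oc_Z(t)$. The latter comes from a form of degree $t$, because $H^1(\PP^{r+1},\Oc(t-D))=0$.
\end{proof}

We also need a nonvanishing statement, for which we rely on the following theorem of Hochster and Huneke \cite[Theorem 6.1]{HH}. \emph{If $T$ is a finitely generated $\mathbb N$-graded domain over a field $T_0$ of positive characteristic, then there is a $\mathbb Q_{\geq0}$-graded extension ring $T^{+\mathrm{GR}}$, whose part of degree zero is the algebraic closure of $T_0$, on which every homogeneous system of parameters of $T$ is a regular sequence.} The degree argument below is familiar from tight closure theory; compare \cite{Sm}.

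\begin{lem}\label{lem:nonvanishing}
Let $Y$ be a variety of dimension $r$ and let $M$ be an ample, globally generated line bundle with $h^0(Y,M)\geq r+2$. Then $H^r(Y,M^{\otimes(-t)})\neq0$ for all $t\geq r$.
\end{lem}

\begin{proof}
A nonzero section of $M$ induces a surjection $H^r(M^{\otimes(-t-1)})\to H^r(M^{\otimes(-t)})$, so we may take $t=r$.

Suppose first that $k$ has positive characteristic, and let $T=\bigoplus_{q\geq0}H^0(Y,M^{\otimes q})$. Choose $\ell_0,\ldots,\ell_r\in T_1$ without common zero on $Y$. They form a system of parameters of $T$. Choose $y\in T_1$ outside their linear span. The \v{C}ech cocycle $y/(\ell_0\cdots\ell_r)$ defines a class in $H^r(Y,M^{\otimes(-r)})$. If this class is zero, then
$$(\ell_0\cdots\ell_r)^{q-1}y\in(\ell_0^q,\ldots,\ell_r^q)\,T\quad\text{for some } q\geq1.$$
Any powers of $\ell_0,\ldots,\ell_r$, in any order, form a regular sequence on $T^{+\mathrm{GR}}$. Cancelling one factor $\ell_j$ at a time, we get $y\in(\ell_0,\ldots,\ell_r)T^{+\mathrm{GR}}$. The part of degree one of this ideal is the $k$-span of the $\ell_j$, a contradiction.

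In characteristic zero, spread $(Y,M)$ out over a finitely generated subring $A\subset k$. We may assume that the family is flat and projective with geometrically integral fibers, on which $M$ is ample and globally generated. By upper semicontinuity, $h^0(M)\geq r+2$ on every fiber. Hence $H^r(M^{\otimes(-r)})\neq0$ over every closed point of $\operatorname{Spec}A$. These points are dense, so upper semicontinuity gives the same over the generic point.
\end{proof}

The next lemma is a form of the classical monoidal representation of a variety. The weaker version with $D'$ in place of $D'-1$ can be obtained by Kronecker's device of differentiating the Chow form (compare \cite{GLS,Sch}).

\begin{lem}\label{lem:monoid}
Let $\ff$ and $\ww$ be nonzero tuples of sections of a line bundle $L$ on a variety $X$. Assume that $\ff$ maps $X$ birationally onto a variety $Z$ of degree $D\geq2$. Let $D'$ be the degree of the image of the map defined by $(\ff,\ww)$. Then $\ww$ is recovered from $\ff$ in degree $D'-1$.
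\end{lem}

\begin{proof}
Let $r=\dim X$. Take a normal birational model $Y\to X$ on which the base ideals of $\ff$ and of $(\ff,\ww)$ become invertible. Let $M$ and $M'$ be the corresponding globally generated line bundles. Then $M'=M(E)$ for an effective Cartier divisor $E$, and $(M^r)=D$, $(M'^r)=D'$. Setting $q:=(E\cdot M^{r-1})$, we have
\begin{equation}\label{eq:q}
D'-D=\sum_{a=0}^{r-1}(E\cdot M'^{\,a}\cdot M^{r-1-a})\geq q,
\end{equation}
since all terms of the sum are nonnegative.

Let $\bar Z$ be the normalization of $Z$, let $\bar M$ be the pullback of $\Oc(1)$ to $\bar Z$, and let $\sigma:Y\to\bar Z$ be the induced birational morphism. Choose the coordinates so that $z_0,\ldots,z_{r+1}$ are as in (P1), and let $\rho:\bar Z\to\PP^r$ be the finite morphism given by $z_0,\ldots,z_r$. By the projection formula, $(\rho\sigma)_*E$ is an effective divisor of degree $q$ on $\PP^r$. Let $A(z_0,\ldots,z_r)$ be its equation.

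Regard each $w_j$ as a rational section of $\bar M$. Let $\Gamma$ be a prime divisor of $\bar Z$ and let $a_\Gamma$ be the coefficient of its strict transform in $E$. Since $w_j$ is a section of $M(E)$ on $Y$, it has a pole of order at most $a_\Gamma$ along $\Gamma$. Since $\rho$ is finite, $\rho(\Gamma)$ is a prime divisor whose coefficient in $(\rho\sigma)_*E$ is at least $a_\Gamma$. Thus $A$ vanishes to order at least $a_\Gamma$ along $\Gamma$. By normality, $Aw_j$ is a regular section of $N:=\bar M^{\otimes(q+1)}$.

Now apply Lemma \ref{lem:dual} to the morphism $\bar Z\to\PP^{r+1}$, with $t=D+q-1$. The cohomology group in question is $H^r(\bar Z,\bar M^{\otimes(-r)})$. As $D\geq2$, we have $h^0(\bar M)\geq r+2$, so this group is nonzero by Lemma \ref{lem:nonvanishing}. Hence $A\ww$, and therefore $\ww$, is recovered from $\ff$ in degree $D+q-1$. This is at most $D'-1$ by \eqref{eq:q}.
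\end{proof}

\subsection{Inner projections}

In this subsection, $X$ is any variety of dimension $r$, $L$ is a very ample line bundle and $\Delta=(L^r)$. We fix sections $\ff$ of $L$ that map $X$ birationally onto a variety $Z$ of degree $D$. We also fix a nonzero tuple $\xx$ of sections of a line bundle $H$, with linear span $V$.

To recover $\xx$, one can apply Lemma \ref{lem:monoid} to $\ww=h\xx$, where $h$ is a nonzero section of $L\otimes H^{-1}$. We show that $h$ can be chosen so as to make $D'$ small. For a subspace $U$ of $U_0:=H^0(X,L\otimes H^{-1})$, let $W_U\subset H^0(X,L)$ be the span of $\ff$ and $U\cdot V$. Let $Z_U$ be the image of $X$ under the linear system $W_U$. As $W_U$ contains $\ff$, all the maps $X\dto Z_U$ are birational.

\begin{lem}\label{lem:descent}
For every $c\geq0$ there is a subspace $U\subset U_0$ of codimension at most $c$ such that $\deg Z_U\leq\max\{D,\Delta-c\}$.
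\end{lem}

\begin{proof}
We argue by induction on $c$. For $c=0$, take $U=U_0$ and use (P2). Suppose that $U$ works for $c$. If $\deg Z_U=D$, it works for $c+1$ as well.

Otherwise $D<\deg Z_U\leq\Delta-c$. By (P2), the center of the projection $Z_U\dto Z$ contains a point of $Z_U$. This point is given by a nonzero linear form $p:W_U\to k$. The quadrics
$$(hv)(h'v')-(hv')(h'v),\qquad h,h'\in U,\quad v,v'\in V,$$
vanish on $Z_U$, hence at $p$. In other words, the bilinear form $(h,v)\mapsto p(hv)$ on $U\times V$ has rank at most one. Its left kernel $U'$ therefore has codimension at most one in $U$. Since $p$ vanishes on $\ff$ and on $U'\cdot V$, it lies in the center of the projection $Z_U\dto Z_{U'}$. By (P2) again, $\deg Z_{U'}\leq\Delta-c-1$.
\end{proof}

\begin{prop}\label{prop:general}
With the above notation, assume that $D\geq2$. Let $\mu$ be an integer such that
\begin{itemize}
\item[(a)] $H^r(X,H\otimes L^{\otimes(-\mu)})\neq0$,
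\item[(b)] $h^0(X,L\otimes H^{-1})\geq\max\{1,r+2-\mu\}$.
\end{itemize}
Then $\xx$ is recovered from $\ff$ in degree $\beta:=\Delta-r-2+\mu$.
\end{prop}

\begin{proof}
We distinguish two cases.

\smallskip
\textbf{Case 1:} $D>\beta$. By (P1), we may assume that $s=r+1$ and that $Z$ is a hypersurface of degree $D$. For $\ff'\in H^0(X,L)^{r+2}$, consider the linear map
$$\Lambda_{\ff'}:\ \gg\longmapsto\big(x_jg_l(\ff')-x_lg_j(\ff')\big)_{j<l}$$
on tuples $\gg$ of forms of degree $\beta$. Since $\Delta\geq D\geq2$, a general $\ff'$ defines a finite birational morphism from $X$ onto a hypersurface of degree $\Delta$. By (a) and Lemma \ref{lem:dual}, the map $\Lambda_{\ff'}$ is then not injective. This is a closed condition on $\ff'$, so $\Lambda_{\ff}$ has a nonzero element $\gg$ in its kernel. No nonzero form of degree $\beta<D$ vanishes on $Z$. Hence $\gg(\ff)\neq0$, and $\gg$ recovers $\xx$.

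\smallskip
\textbf{Case 2:} $D\leq\beta$. Let $c=\max\{0,r+1-\mu\}$, so that $\Delta-c\leq\beta+1$. Take $U$ as in Lemma \ref{lem:descent}. By (b), $\dim U_0\geq c+1$, so there is a nonzero $h\in U$. The image of the map defined by $(\ff,h\xx)$ is a birational projection of $Z_U$. Its degree $D'$ thus satisfies
$$D'\leq\max\{D,\Delta-c\}\leq\beta+1.$$
By Lemma \ref{lem:monoid}, $h\xx$ is recovered from $\ff$ in degree $\beta$, and hence so is $\xx$.
\end{proof}

\subsection{The optimal bound}\label{subsec:main}

From now on, $X_j\subset\PP^{n_j}$ is a non-degenerate variety of dimension $r_j$ and degree $e_j$, with coordinates $\xx_j=(x_{j,0},\ldots,x_{j,n_j})$. We set $X=X_1\times\cdots\times X_m$ and denote its multihomogeneous coordinate ring by $R$. Let $H_j$ be the pullback of $\Oc(1)$ from $X_j$. Fix $\dd=(d_1,\ldots,d_m)$ with all $d_j\geq1$, and let $L=\bigotimes_jH_j^{\otimes d_j}$. With the notation \eqref{eq:delta}, we have
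$$(L^r)=\Delta,\qquad \gamma_i:=(H_i\cdot L^{r-1})=\frac{r_i}{r\,d_i}\,\Delta .$$

Let $\Fc:X\dto\PP^s$ be defined by forms $f_0,\ldots,f_s\in R_{\dd}$, not all zero, and let $Z$ be its image. The ratios $x_{i,j}/x_{i,0}$ generate the function field of $X$. Hence $\Fc$ is birational onto $Z$ if and only if each $\xx_i$ is recovered from $\ff$ in some degree. In that case we write $\nu_i(\Fc)$ for the least such degree. It is the least degree of a representative of the $i$-th component $Z\dto X_i$ of the inverse.

\begin{thm}\label{thm:main}
Let $\beta_i$ be as in \eqref{eq:beta}.
\begin{enumerate}
\item[{\rm (i)}] If $\Fc$ is birational onto $Z$, then $\nu_i(\Fc)\leq\beta_i$ for all $i$. If moreover $Z$ is a linear space, then $\nu_i(\Fc)\leq\gamma_i\leq\beta_i$.
\item[{\rm (ii)}] For all positive integers $r_j,e_j,d_j$, there are varieties $X_j$ of dimension $r_j$ and degree $e_j$, and a map $\Fc:X\dto\PP^{r+1}$ of multidegree $\dd$, birational onto its image, with $\nu_i(\Fc)=\beta_i$ for all $i$. If $X$ is a product of projective spaces, a general map $X\to\PP^{r+1}$ of multidegree $\dd$ has this property.
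\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm (i)}]
Assume first that $\deg Z\geq2$. We check the hypotheses of Proposition \ref{prop:general} for $H=H_i$ and $\mu=\mu_i$. We have $H^{r_j}(X_j,\Oc(-t))\neq0$ for $t\geq\kappa_j$. This is clear if $X_j=\PP^{r_j}$, and it is Lemma \ref{lem:nonvanishing} otherwise. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
H^r(X,H_i\otimes L^{\otimes(-\mu)})=\bigotimes_{j=1}^m H^{r_j}\big(X_j,\Oc(\delta_{ij}-\mu d_j)\big).
\end{equation}
Since $\mu_id_j-\delta_{ij}\geq\kappa_j$ for all $j$, this proves (a).

For (b), note that $h^0(X_j,\Oc(t))\geq r_j+1$ for $t\geq1$. If $d_i\geq2$, then
$$h^0(L\otimes H_i^{-1})\geq\prod_j(r_j+1)\geq r+1\geq r+2-\mu_i.$$
If $d_i=1$, then $\mu_i\geq\kappa_i+1\geq r_i+1$, and
$$h^0(L\otimes H_i^{-1})\geq\prod_{j\neq i}(r_j+1)\geq r-r_i+1\geq r+2-\mu_i.$$
Thus $\nu_i(\Fc)\leq\Delta-r-2+\mu_i$. This number is $\beta_i$, except when $m=d_1=1$. In that case $e_1\geq\deg Z\geq2$, and the number is $e_1-1<\beta_1$.

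\smallskip
Assume now that $Z=\PP^r$. Here we use the intersection argument behind Gabber's bound. Take a normal birational model $Y\to X$ on which $L=M(E)$, where $E$ is an effective Cartier divisor and $M$ is generated by $\ff$. The $i$-th component of the inverse is given by coprime forms of some degree $t$. A general line of $\PP^r$ avoids their common zeros and the locus over which $Y\to\PP^r$ is not an isomorphism, so $t=(H_i\cdot M^{r-1})$. Expanding as in \eqref{eq:q} gives $t\leq(H_i\cdot L^{r-1})=\gamma_i$.

It remains to see that $\gamma_i\leq\beta_i$. If $m=d_1=1$, both numbers equal $e_1$. Otherwise we must show that
\begin{equation}\label{eq:numerical}
\Delta-\gamma_i\geq r+2-\mu_i .
\end{equation}
Observe that $\Delta\geq\binom r{r_i}e_id_i^{\,r_i}$.

If $d_i=1$, then $m\geq2$ and $\binom r{r_i}\geq r$. Hence $\Delta-\gamma_i=\Delta(r-r_i)/r\geq e_i(r-r_i)$. The right side of \eqref{eq:numerical} is at most $r+1-\kappa_i$. This is $r-r_i$ if $e_i=1$, and it is $r-r_i+1\leq 2(r-r_i)$ if $e_i\geq2$.

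If $d_i\geq2$, then the inequality $\binom r{r_i}2^{r_i-1}\geq r$ gives
$$\Delta-\gamma_i\geq(d_i-1)\Delta/d_i\geq(d_i-1)e_i\,r.$$
When $(d_i-1)e_i\geq2$, this is at least $r+1$, and we are done. Otherwise $d_i=2$ and $e_i=1$, so $\mu_i\geq2$, and \eqref{eq:numerical} holds again.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Suppose first that $m=d_1=1$, and write $e=e_1$. The case $e=1$ is trivial. For $e\geq2$, let $X\subset\PP^{r+1}$ be the hypersurface $x_0^{e-1}x_{r+1}=x_r^e$, and let $\Fc=(x_0:\cdots:x_r:0)$. The image is $\PP^r$, and the inverse is given by the coprime forms $z_0^e,z_0^{e-1}z_1,\ldots,z_0^{e-1}z_r,z_r^e$. So $\nu_1(\Fc)=e$.

In all other cases $\Delta\geq2$. Let $X_j$ be $\PP^{r_j}$ if $e_j=1$. If $e_j\geq 2$, let $X_j$ be the $r_j$-dimensional cone over the rational normal curve of degree $e_j$ (the curve itself if $r_j=1$). The coordinate ring of $X_j$ is normal, Cohen--Macaulay and defined by quadrics, and its Hilbert series is $(1+(e_j-1)T)/(1-T)^{r_j+1}$. Hence $H^{r_j}(X_j,\Oc(-t))\neq0$ if and only if $t\geq\kappa_j$. By \eqref{eq:kunneth},
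\begin{equation}\label{eq:iff}
H^r(X,H_i\otimes L^{\otimes(-\mu)})\neq0\iff\mu\geq\mu_i .
\end{equation}
Moreover, $X$ is normal and $R_{\dd}=H^0(X,L)$. In its embedding by $L$, the variety $X$ is cut out scheme-theoretically by quadrics, namely the Segre--Veronese equations and those induced by the quadrics of the $X_j$.

Let $\ff\in R_{\dd}^{\,r+2}$ be general. Then $\Fc$ is a finite birational morphism onto a hypersurface $Z$ of degree $\Delta$. Fix $i$.

\smallskip
{\sc Claim:} The map $\Oc_Z^{\,n_i+1}\to\Fc_*H_i$ given by $\xx_i$ is surjective outside a closed subset of $Z$ of dimension at most $r-2$.
\smallskip

By Nakayama's lemma, the map is surjective at $z$ if $\xx_i$ spans the sections of $H_i$ on the scheme $\Fc^{-1}(z)$. This holds if $\Fc^{-1}(z)$ has length one. It also holds if $\Fc^{-1}(z)$ has length two and is not contained in a fiber of $X\to X_i$. The image of the singular locus of $X$ has dimension at most $r-2$. It is therefore enough to bound two families of subschemes $\xi$ of the smooth locus of $X$ that lie in a fiber of $\Fc$. For such a $\xi$, the restrictions $f_j|_\xi$ span a space of dimension one.

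The first family consists of subschemes of length two that lie in a fiber of $X\to X_i$. Before imposing any condition on $\ff$, these depend on at most $r_i+2(r-r_i)\leq2r-1$ parameters. For each of them, $H^0(X,L)\to H^0(\xi,L)$ is onto. The condition on $\ff$ is that a $2\times(r+2)$ matrix has rank at most one, which has codimension $r+1$. For general $\ff$, the remaining $\xi$ thus form a family of dimension at most $r-2$.

The second family consists of subschemes of length three, which depend on $3r$ parameters. If $\xi$ lies on a line in the embedding by $L$, then this line is contained in $X$, since $X$ is cut out by quadrics. The morphism $\Fc$ embeds such a line, so $\xi$ is not in a fiber. For all other $\xi$, the map $H^0(X,L)\to H^0(\xi,L)$ is onto. The condition on $\ff$ is that a $3\times(r+2)$ matrix has rank at most one, which has codimension $2(r+1)$. We are again left with a family of dimension at most $r-2$. This proves the claim.

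\smallskip
Suppose now that $\xx_i$ is recovered in degree $t$, say $g_j(\ff)=u\,x_{i,j}$. Multiplication by $u$ maps the subsheaf of $\Fc_*H_i$ generated by $\xx_i$ into $\Oc_Z(t)$. By the claim, it defines a nonzero homomorphism $\Fc_*H_i\to\Oc_Z(t)$ outside a closed subset of codimension at least two. As $Z$ is Cohen--Macaulay, this homomorphism extends to all of $Z$. Lemma \ref{lem:dual} and \eqref{eq:iff} now give $t-\Delta+r+2\geq\mu_i$, that is, $t\geq\beta_i$.
\end{proof}

For a single factor, we obtain the optimal form of the bound of \cite[Proposition 1.2]{HS} on the least degree of a representative of the inverse. It does not involve the ambient dimensions or the degrees of the equations of $X$.

\begin{cor}
Let $X\subset\PP^n$ be a variety of dimension $r$ and degree $e$. If a map $X\dto\PP^s$ given by forms of degree $d$ is birational onto its image, then its inverse is given by forms of degree
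$$\begin{cases}
d^{\,r}-r-2+\lceil(r+2)/d\rceil&\text{if } e=1,\\
e\,d^{\,r}-r-2+\lceil(r+1)/d\rceil&\text{if } e\geq2 \text{ and } d\geq2,\\
e&\text{if } d=1.
\end{cases}$$
For every triple $(r,e,d)$, this number cannot be lowered.
\end{cor}

\section{General birationality criterion}\label{sec:criterion}

We keep the notation of \S\ref{subsec:main}, without assuming that $\Fc$ is birational or even generically finite. Let $\fc\subset k[\zz]$ be the ideal of $Z$, and let $S=k[\zz]/\fc\simeq k[\ff]\subset R$. Let $\Jc\subset R[\zz]$ be the defining ideal of the Rees algebra of $I=(\ff)$, and let ${\bf 1}_i$ be the multidegree of the variables $\xx_i$. The graded piece $\Jc_{({\bf 1}_i,t)}$ is the kernel of the $k$-linear map
$$k[\zz]_t^{\,n_i+1}\longrightarrow R_{t\dd+{\bf 1}_i},\qquad(A_0,\ldots,A_{n_i})\longmapsto\sum_jA_j(\ff)\,x_{i,j}.$$
Let $\Psi_i^{(t)}$ be the matrix with entries in $k[\zz]_t$ whose rows form a basis of this kernel. We call it the $i$-th \emph{truncated Jacobian dual matrix}. Its rank over $S$ is the rank of $\Psi_i^{(t)}(\ff)$ over the fraction field of $R$.

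We also consider the $k$-linear maps
\begin{align*}
\varepsilon^{(t)}&:k[\zz]_t\longrightarrow R_{t\dd},& g&\longmapsto g(\ff),\\
\Lambda_i^{(t)}&:k[\zz]_t^{\,n_i+1}\longrightarrow R_{t\dd+{\bf 1}_i}^{\,n_i},&\gg&\longmapsto\big(x_{i,j}\,g_0(\ff)-x_{i,0}\,g_j(\ff)\big)_{1\leq j\leq n_i}.
\end{align*}
In fixed bases, their matrices have entries that are forms of degree $t$ in the coefficients of $\ff$.

\begin{thm}\label{thm:criterion}
Let $t_i\geq\beta_i$ for $i=1,\ldots,m$. If $s=r$, it is enough to take $t_i\geq\gamma_i$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Fc$ is birational onto its image,
\item[(ii)] $\rank_S\big(\Psi_i^{(t_i)}\otimes S\big)=n_i$ for all $i$,
\item[(iii)] $\rank_k\Lambda_i^{(t_i)}<(n_i+1)\rank_k\varepsilon^{(t_i)}$ for all $i$.
\end{itemize}
In this case, the $i$-th component of the inverse is given by any element of the kernel of $\Lambda_i^{(t_i)}$ that is nonzero modulo $\fc$.
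\end{thm}

\begin{proof}
The map $\Lambda_i^{(t)}$ factors through $S_t^{\,n_i+1}$, which has dimension $(n_i+1)\rank\varepsilon^{(t)}$. So the inequality in (iii) says that some $\gg$ with $\gg(\ff)\neq0$ lies in the kernel of $\Lambda_i^{(t_i)}$. Since $R$ is a domain and $x_{i,0}\neq0$, this means that $\gg$ recovers $\xx_i$ in degree $t_i$. Thus (iii) implies (i), and (i) implies (iii) by Theorem \ref{thm:main}(i). The last assertion also follows.

The rest of the argument follows \cite{DHS,BBCHST}. Assume (iii) and let $\gg$ recover $\xx_i$ in degree $t_i$. Then $g_0\notin\fc$, and the $n_i$ forms $g_0x_{i,j}-g_jx_{i,0}$ belong to $\Jc_{({\bf 1}_i,t_i)}$. Their coefficient matrix has the minor $g_0^{n_i}$, so $\Psi_i^{(t_i)}$ has rank at least $n_i$ over $S$. Equality holds because $\Psi_i^{(t_i)}(\ff)$ annihilates the nonzero vector $\xx_i$. This proves (ii).

Finally, assume (ii). Choose $n_i$ rows of $\Psi_i^{(t_i)}$ that are independent over $S$, and let $\gg$ be the vector of their signed maximal minors. After the substitution $\zz\mapsto\ff$, the kernel of these rows over the fraction field of $R$ is a line. It contains the nonzero vectors $\gg(\ff)$ and $\xx_i$. Hence $\xx_i$ is recovered in degree $n_it_i$ for every $i$, and (i) holds.
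\end{proof}

For $m=2$, the equivalence of (i) and (ii) sharpens \cite[Theorem 2]{BBCHST}, where all degrees in $\zz$ are used.

\begin{rem}\label{rem:optimal}\rm
Consider the birational maps of Theorem \ref{thm:main}(ii). By the above proof, they fail (iii) as soon as $t_i<\beta_i$ for some $i$. So the degrees $\beta_i$ are optimal for (iii), for all values of $r_j,e_j,d_j$. The same maps fail (ii) as soon as $n_it_i<\beta_i$. So $\beta_i$ is optimal for (ii) when $X_i=\PP^1$, and it is optimal up to the factor $n_i$ for the varieties $X$ of that theorem. We have not determined the best truncation in (ii) when $n_i\geq2$.
\end{rem}

\section{Bigraded maps in the plane}\label{sec:plane}

Let $R=k[x,y;u,v]$, with $\deg x=\deg y=(1,0)$ and $\deg u=\deg v=(0,1)$. Let $\phi:\PP^1\times\PP^1\dto\PP^2$ be given by forms $f_0,f_1,f_2$ of bidegree $(a,b)$ without common factor, where $a,b\geq1$. Here $\gamma_1=b$ and $\gamma_2=a$, so Theorem \ref{thm:criterion} involves the two spaces $\Jc_{(1,0,b)}$ and $\Jc_{(0,1,a)}$. We show that the dimension of either one decides birationality.

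The space $\Jc_{(1,0,b)}$ is the kernel of the map
$$M_\phi:k[z_0,z_1,z_2]_b^{\,2}\longrightarrow R_{(ab+1,\,b^2)},\qquad(A,B)\longmapsto xA(\ff)+yB(\ff).$$
Its matrix has $(ab+2)(b^2+1)$ rows and $(b+1)(b+2)$ columns. Thus $\Jc_{(1,0,b)}$ is the space of syzygies of bidegree $(1,0)$ on the natural generators of $I^b$.

\begin{lem}\label{lem:plane}
Assume that $\phi$ is dominant and that $x/y\in\phi^*k(\PP^2)$. Then $\deg\phi$ divides $b$, and for $\nu=b/\deg\phi$ one has
$$\Jc_{(1,0,\ast)}=k[\zz]\cdot(xA_0+yB_0),$$
where $A_0,B_0$ are coprime forms of degree $\nu$. In particular,
$$\dim_k\Jc_{(1,0,b)}=\binom{b-\nu+2}{2}.$$
\end{lem}

\begin{proof}
Write $x/y=-B_0(\ff)/A_0(\ff)$, with $A_0,B_0$ coprime forms of some degree $\nu$. The $f_j$ are algebraically independent. Hence $xA+yB\in\Jc$ if and only if $AB_0=BA_0$, that is, if and only if $(A,B)$ is a multiple of $(A_0,B_0)$. It remains to compute $\nu$.

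Let $Y\to\PP^1\times\PP^1$ be a sequence of point blowups on which $\phi$ becomes a morphism $\tilde\phi$. Let $M=\tilde\phi^*\Oc(1)$, and let $H$ be the pullback of $\Oc(1,0)$. Then $(M^2)=\deg\phi$. A general fiber of the first projection avoids the finitely many base points, so $(H\cdot M)=b$.

Let $U\subset\PP^2$ be the complement of the finite set $A_0=B_0=0$. On $\tilde\phi^{-1}(U)$, the first projection equals $(-B_0:A_0)\circ\tilde\phi$, so $H\simeq M^{\otimes\nu}$ there. The pullback $C$ of a line contained in $U$ is a divisor in $|M|$ supported in $\tilde\phi^{-1}(U)$. Therefore $b=(H\cdot C)=\nu\,(M\cdot C)=\nu\deg\phi$.
\end{proof}

\begin{thm}\label{thm:plane}
With the above notation, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is birational,
\item[(ii)] $\dim_k\Jc_{(1,0,b)}=1$, that is, $\rank M_\phi=(b+1)(b+2)-1$,
\item[(iii)] $\dim_k\Jc_{(0,1,a)}=1$.
\end{itemize}
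In this case, generators of these two spaces give the two components of the inverse, and $\Jc_{(1,0,t)}=0$ for $t<b$.
\end{thm}

\begin{proof}
By symmetry, it is enough to compare (i) and (ii). If $\phi$ is birational, then Lemma \ref{lem:plane} applies with $\nu=b$. This gives (ii) and the last assertions.

Conversely, assume (ii). The space $\Jc_{(1,0,b)}$ contains $x\,\fc_b\oplus y\,\fc_b$, which has even dimension, so $\fc_b=0$. Hence a generator $xA+yB$ has $A(\ff)\neq0$ and $B(\ff)\neq0$, and $x/y$ belongs to the function field $K$ of the image.

If $\phi$ were not dominant, $K$ would be algebraic over $k(x/y)$. As $k(x/y)$ is algebraically closed in $k(x/y,u/v)$, we would have $K=k(x/y)$. Then $\phi$ would be constant on a general fiber of the first projection. This is impossible, since $\ff$ restricts on such a fiber to forms of degree $b\geq1$ without common zero.

So $\phi$ is dominant, and Lemma \ref{lem:plane} gives $\binom{b-\nu+2}{2}=1$. Thus $\nu=b$ and $\deg\phi=1$.
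\end{proof}

\begin{rem}\rm
After exchanging the factors, one may assume that $b\leq a$. For $b=1$, condition (ii) concerns the linear syzygies of $I$. In bidegrees $(1,1)$ and $(2,1)$, one recovers the $6\times6$ and $8\times6$ matrices of \cite{BBCHST}. In bidegree $(2,2)$, the criterion of \cite{BBCHST} requires the local structure of the base scheme. Theorem \ref{thm:plane} replaces it with the condition that a $30\times12$ matrix has rank $11$.
\end{rem}

\section{Modeling: tensor-product maps}\label{sec:modeling}

Tensor-product parameterizations have a product of projective lines as their source. By Remark \ref{rem:optimal}, the degrees $\beta_i$ are then optimal for both tests of Theorem \ref{thm:criterion}.

Consider a surface parameterization $\PP^1\times\PP^1\dto\PP^s$ of bidegree $(a,b)$, with arbitrary base points. If it is birational onto its image, then the first parameter is a quotient of two forms of degree
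$$\beta_1=\begin{cases}
2ab-1&\text{if } a=1,\\
2ab-2&\text{if } a=2,\text{ or if } a\geq3\text{ and } b=1,\\
2ab-3&\text{if } a\geq3\text{ and } b\geq2.
\end{cases}$$
A general parameterization of a surface in $\PP^3$ needs this degree. For example, every birational bicubic patch has an inversion formula of degree $15$, and a general one has none of degree $14$.

For plane maps of any bidegree, Theorem \ref{thm:plane} describes the birational maps, among those whose defining forms have no common factor, by a single rank condition on $M_\phi$. The entries of $M_\phi$ are forms of degree $b$ in the weights once the control points are fixed. The adjustment of weights carried out in \cite{SZ,BBCHST} for small bidegrees is therefore, in every bidegree, a problem of prescribing the rank of one explicit matrix. This matrix is linear in the weights only when $b=1$.

\end{document}
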